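\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\SPN}{\Sp^{N-1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Admissible extension triples with monotone weights]{Fourier extension estimates for symmetric functions: a characterization of the admissible monotone weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a weight on $\R^{N-k}\times\R^k$ which is radially nonincreasing in each factor, and let $G$ be any closed subgroup of $O(N-k)\times O(k)$. For every $0<q<\infty$, we give an explicit condition on $Q$ which is necessary and sufficient for the weighted $L^2$--$L^q$ Fourier extension estimate for $G$-invariant functions on $\SPN$. For $q\le2$ the condition does not depend on $G$, and for $q>2$ it depends on $G$ only through two orbit dimensions. As an application, we find the exact range of exponents, endpoints included, for the cusp-shaped weights of Weth and Ye\c{s}il.
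\end{abstract}

\maketitle

\section{Introduction}

For $N\ge2$ and $F\in L^2(\SPN)$, consider the Fourier extension
$$
\cE F(x)=\int_{\SPN}e^{ix\cdot\omega}F(\omega)\,d\sigma(\omega),\qquad x\in\R^N.
$$
By the theorem of Stein and Tomas \cite{Tomas} and by Knapp's example, $\cE$ maps $L^2(\SPN)$ into $L^q(\R^N)$ exactly when $q\ge\frac{2(N+1)}{N-1}$. Smaller exponents may become available if $F$ has symmetries or if the target space carries a weight. In their work on nonlinear Helmholtz equations, Weth and Ye\c{s}il \cite{WY} combined the two effects in the following notion, which we use for all $q>0$.

\begin{defi}
Let $G\subset O(N)$ be a closed subgroup, $0<q<\infty$, and $Q$ a measurable function on $\R^N$. The extension triple $(G,q,Q)$ is admissible if $\|Q\,\cE F\|_{L^q(\R^N)}\le C\|F\|_{L^2(\SPN)}$ for some $C>0$ and all $G$-invariant $F\in L^2(\SPN)$.
\end{defi}

Let $1\le k\le N-1$ and $n=N-k$. We write $x=(y,z)\in\R^n\times\R^k$ and $G_k=O(n)\times O(k)$. The main theorem of \cite{WY} concerns the weights
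$$
Q_\alpha=\one_{L_\alpha},\qquad L_\alpha=\{(y,z):|y|\le a|z|^{-\alpha}\},\qquad a,\alpha>0.
$$
For $N\ge3$ and $q\ge1$, it states that $(G_k,q,Q_\alpha)$ is admissible if
\begin{equation}\label{eq:WY}
q>\lambda_{N,k,\alpha}=\max\Bigl\{\frac{2(k-\alpha n)}{k-1},\ \frac{2(n-k/\alpha)}{n-1}\Bigr\}.
\end{equation}
If a denominator vanishes, the fraction is omitted and its numerator is assumed to be negative. Our first result gives the exact range, with no restriction on $\alpha$.

\begin{theorem}\label{thm:cusp}
Let $N\ge3$, $1\le k\le N-1$, $\alpha>0$ and $0<q<\infty$. Put $\epsilon_1=\frac12$, $\epsilon_l=0$ for $l\ge2$, and
\begin{equation}\label{eq:qstar}
q_*=\max\Bigl\{\frac{2(k-\alpha n)}{k-\epsilon_n},\ \frac{2(n-k/\alpha)}{n-\epsilon_k}\Bigr\}.
\end{equation}
Then $(G_k,q,Q_\alpha)$ is admissible if and only if $q>q_*$ or $q=q_*\ge2$. If $q_*\le2$, which is always the case for $2\le k\le N-2$, the same is true for every closed subgroup of $G_k$, including the trivial group.
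\end{theorem}

Thus $q_*<\lambda_{N,k,\alpha}$ whenever the latter is defined and positive. For example, $N=6$, $k=2$ and $\alpha=\frac1{10}$ give $\lambda_{N,k,\alpha}=\frac{16}5$ and $q_*=\frac85$. The range for subgroups in the case $q_*>2$ is found in Section~\ref{sec:cusp}.

Theorem~\ref{thm:cusp} is a special case of a general characterization. We call $Q$ \emph{monotone} if $Q(y,z)=Q_0(|y|,|z|)$, where $Q_0:[0,\infty)^2\to[0,\infty)$ is nonincreasing in each variable. No regularity or doubling property is assumed. We put $w=Q^q$, write $w(y,t)$ for the value of $w$ at $(y,z)$ with $|z|=t$, and define
\begin{equation}\label{eq:A}
A(s,t)=s^{-n}\int_{|y|\le s}w(y,t)\,dy,\qquad s,t>0.
\end{equation}
This function is bounded and nonincreasing in both variables. For $S,T,W$ in the set $\D=\{1,2,4,\dots\}$, let
\begin{align*}
M(S,T)&=T\,A(S,T)\,(S^nT^{k-1})^{1-\frac q2},& \varrho(W,T)&=\max\{W,T/W\},\\
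I(W)&=\sum_{T\in\D,\ T\ge W}M\bigl(\varrho(W,T),T\bigr),& J(S,T)&=(S^2/T)^{\frac q2}M(S,T).
\end{align*}
Finally, for a closed subgroup $G\subset G_k$ let
\begin{equation}\label{eq:kappa}
d=\min_{z\ne0}\dim\bigl(G\cdot(0,z)\bigr),\qquad \kappa=\frac{(N-1+d)(q-2)}4 .
\end{equation}
The main result of this paper is the following.

\begin{theorem}\label{thm:main}
Let $N\ge2$, $1\le k\le N-1$ and $0<q<\infty$. Let $G\subset G_k$ be a closed subgroup, and let $Q$ be monotone. Then $(G,q,Q)$ is admissible if and only if the following condition holds, both as stated and with the roles of $(y,n)$ and $(z,k)$ interchanged.
\begin{itemize}
\item[(i)] In the case $q>2$:
\begin{equation}\label{eq:cond}
\sup_{t\ge1}\ t^{1-\kappa}A(\sqrt t,t)<\infty .
\end{equation}
\item[(ii)] In the case $q=2$: $\ \sup_{W\in\D}I(W)<\infty$.
\item[(iii)] In the case $q<2$:
$$
\sum_{W\in\D}I(W)^{\frac2{2-q}}<\infty\qquad\text{and, if $n\ge3$,}\qquad\sum_{S,T\in\D,\ S^2\le T}J(S,T)^{\frac2{2-q}}<\infty .
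$$
\end{itemize}
\end{theorem}

In particular, for monotone weights symmetry gives no gain at all when $q\le2$. For $q>2$ we prove more: Theorem~\ref{thm:blocks} allows any number of factors instead of two.

Each condition corresponds to a family of test functions. Condition \eqref{eq:cond} comes from a Knapp example spread along an orbit of dimension $d$. The number $I(W)$ measures a beam of width $\varrho(W,T)$ at $|z|\approx T$, including its far field. The numbers $J(S,T)$ come from beams of width $S$ which focus at $|z|\approx T$. The far field cannot be ignored: for $q=2$, the weight $w=(1+|x|)^{-1}$ satisfies \eqref{eq:cond} with $\kappa=0$, but $I(W)=\infty$. The weights $Q_\alpha$ show that, for $n\ge3$, the second condition in (iii) does not follow from the first.

Let us compare Theorem~\ref{thm:main} with earlier work. For $Q\equiv1$, $G=G_k$ and $2\le k\le N-2$, it gives the range $q\ge2+\frac4{N+\min\{k,n\}-2}$. This is the symmetric Stein--Tomas theorem of Mandel and Oliveira e Silva \cite{MO}. The unweighted problem for $G_k$-invariant $L^p$ data was recently completed by Kinoshita, Lee, Oliveira e Silva and Shiraki \cite{KLOS}. For $N=2$, the weights $(1+|y|)^{-\alpha}(1+|z|)^{-\beta}$ and $(1+|y|+|z|)^{-\gamma}$ were treated by Bloom and Sampson \cite{BlS} and, in optimal form, by Mandel \cite{Ma}. Theorem~\ref{thm:main} contains these results in the case of $L^2$ data, which is the only case we consider. For $q=2$ and radial weights we refer to \cite{BRV,CS}. We know of no earlier characterization for general monotone weights, and of no earlier determination of the range for $Q_\alpha$. We do not characterize arbitrary weights. For those, even the Mizohata--Takeuchi condition is insufficient when $q=2$, as Cairo \cite{Cairo} has shown.

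For $q\le2$, the main step is Proposition~\ref{prop:block}, which describes how the $L^2$-mass of $\cE F$ can be distributed among the blocks $\{|y|\approx S,\ |z|\approx T\}$. The converse uses Khintchine's inequality, as in Luecking's work on embedding theorems \cite{Lu}. For $q>2$, we combine a local weighted $L^2$-estimate with a dispersive estimate averaged over $G$. The angular partition used there is modelled on that of Guillarmou, Hassell and Sikora \cite{GHS}. Stationary phase along orbits also appears in Ramacher's work on equivariant spectral functions \cite{Ra}. The endpoint argument for $d=0$ follows Bak and Seeger \cite{BaS}, and our Knapp example is a variant of the one in \cite{MO}.

Section~\ref{sec:L2} contains the $L^2$-estimates. Theorem~\ref{thm:main} is proved in Section~\ref{sec:small} for $q\le2$ and in Section~\ref{sec:large} for $q>2$. In Section~\ref{sec:cusp} we deduce Theorem~\ref{thm:cusp}.

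We use the following notation. We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $N,k,q,G,Q$ and on fixed cutoff functions, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Sums over $S,T,W,R,\rho$ run over $\D$. Points of $\SPN$ are written as $\omega=(\xi,\zeta)\in\R^n\times\R^k$, and $\Sp^0$ carries the counting measure. For $x\neq0$ we put $\hat x=x/|x|$. The conjugate exponent of $p$ is $p'$.

\section{$L^2$-estimates on dyadic blocks}\label{sec:L2}

In this section $\|F\|_{L^2(\SPN)}\le1$ and $u=\cE F$. No symmetry is assumed. We recall the estimate of Agmon and H\"ormander \cite{AH},
\begin{equation}\label{eq:AH}
\int_{\{v\in\R^l:\,|v|\le s\}}\Bigl|\int_{\Sp^{l-1}}e^{iv\cdot\theta}g(\theta)\,d\theta\Bigr|^2dv\lesssim\min\{s,s^l\}\,\|g\|_{L^2(\Sp^{l-1})}^2,\qquad s>0,
\end{equation}
which is trivial if $s\le1$ or $l=1$. Put $\phi(\xi)=\sqrt{1-|\xi|^2}$. On $\SPN$ we write $\xi=|\xi|\vartheta$ and $\zeta=\phi(\xi)\theta$ with $\vartheta\in\Sp^{n-1}$, $\theta\in\Sp^{k-1}$. Then
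$$
d\sigma=|\xi|^{n-2}\,d\vartheta\,d\zeta=\phi(\xi)^{k-2}\,d\theta\,d\xi .
$$
Plancherel's theorem in $z$ gives
\begin{equation}\label{eq:Pl}
\int_{\R^k}|u(y,z)|^2dz=(2\pi)^k\int_{|\zeta|<1}|\xi|^{2n-4}\Bigl|\int_{\Sp^{n-1}}e^{iy\cdot\xi}F(\xi,\zeta)\,d\vartheta\Bigr|^2d\zeta .
\end{equation}
Integrating in $y$ and using \eqref{eq:AH}, we obtain a form of the classical local smoothing estimate:
\begin{equation}\label{eq:LS}
\int_{|y|\le2S}\int_{\R^k}|u|^2\,dz\,dy\lesssim S^2\int_{\SPN}\min\bigl\{(S|\xi|)^{-1},(S|\xi|)^{n-2}\bigr\}|F|^2\,d\sigma .
\end{equation}
For $W\in\D$ let
$$
b_W=\int_{\SPN}\min\bigl\{W|\xi|,(W|\xi|)^{-1}\bigr\}^{\frac12}|F|^2\,d\sigma,\qquad\text{so that}\quad\sum_Wb_W\lesssim1 .
$$
Fix a smooth radial function $\chi:\R^n\to[0,1]$ with $\chi=1$ for $|\xi|\le\frac14$ and $\chi=0$ for $|\xi|\ge\frac12$. Let $u_W=\cE(\chi(W\xi)F)$. By \eqref{eq:LS},
\begin{equation}\label{eq:high}
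\int_{|y|\le2S}\int_{\R^k}|u-u_W|^2\,dz\,dy\lesssim SW\,b_W .
\end{equation}
To study $u_W$, let $H=L^2(\Sp^{k-1})$ and define $f\in L^2(\R^n;H)$ by
$$
f(\xi)(\theta)=\one_{|\xi|\le1/2}\,\phi(\xi)^{k-2}F(\xi,\phi(\xi)\theta).
$$
For $T\ge1$ we have, in $L^2(\{|z|\le2T\})$,
$$
u_W(y,\cdot)=\int_{\R^n}e^{iy\cdot\xi}\cM(\xi)f(\xi)\,d\xi,\qquad[\cM(\xi)g](z)=\chi(W\xi)\int_{\Sp^{k-1}}e^{i\phi(\xi)z\cdot\theta}g(\theta)\,d\theta .
$$
By \eqref{eq:AH}, the operators $\cM(\xi):H\to L^2(\{|z|\le2T\})$ satisfy
\begin{equation}\label{eq:M}
\|\cM(\xi)\|\lesssim\sqrt T\,\one_{|\xi|\le1/W},\qquad\|\nabla\cM(\xi)\|\lesssim\sqrt T\,(T+W^2)\,|\xi|\,\one_{|\xi|\le1/W}.
\end{equation}
Moreover, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:L1}
W^n\Bigl(\int_{|\xi|\le1/W}\|f(\xi)\|_H\,d\xi\Bigr)^2\lesssim\int_{|\xi|\le1/W}(W|\xi|)^{\frac12}\|f(\xi)\|_H^2\,d\xi\lesssim b_W .
\end{equation}
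Let $W_T$ be the least $W\in\D$ with $W^2\ge T$. If $n=1$ and $W=W_T$, we apply \eqref{eq:Pl} to $u-u_W$ and \eqref{eq:M}, \eqref{eq:L1} to $u_W$. This yields
\begin{equation}\label{eq:n1}
\sup_{y\in\R}\int_{|z|\le2T}|u(y,z)|^2dz\lesssim Wb_W+\frac TWb_W\lesssim\sqrt T\,b_{W}\qquad(n=1).
\end{equation}

We first note three standard trace estimates.

\begin{lemma}\label{lem:trace}
Let $V\subset\R^N$ be an affine subspace of codimension $j\in\{0,1,2\}$, $j<N$, and let $B$ be a ball of radius $T\ge1$. Then $\int_{V\cap B}|u|^2\lesssim T^{1-j/2}$.
\end{lemma}

\begin{proof}
After modulating and rotating $F$, we may assume that $V=\{0\}\times\R^{N-j}$ and that $B$ is centered at $0$. We then use \eqref{eq:AH} for $j=0$, \eqref{eq:n1} for $j=1$, and \eqref{eq:Pl} with $n=2$ for $j=2$.
\end{proof}

Let $Y_1=\{|y|<2\}$ and $Y_S=\{S\le|y|<2S\}$ for $S\ge2$. Define $Z_T\subset\R^k$ in the same way, and put $D_{S,T}=Y_S\times Z_T$.

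\begin{proposition}\label{prop:block}
There are numbers $a_W,c_{S,T}\ge0$, depending on $F$, with $\sum_Wa_W+\sum_{S,T}c_{S,T}\lesssim1$ such that, for all $S,T\in\D$ with $S\le T$ and $T\ge2$,
$$
\int_{D_{S,T}}|u|^2\,dx\lesssim
\begin{cases}
T\,(a_S+a_{T/S})&\text{if }S^2\ge T,\\
S^2\,c_{S,T}&\text{if }S^2<T\text{ and }n\ge3,\\
T\,(S/W_T)^n\,a_{W_T}&\text{if }S^2<T\text{ and }n\le2.
\end{cases}
$$
\end{proposition}

\begin{proof}
It suffices to find suitable numbers in each of the following cases and to add them.

\smallskip\noindent{\bf Case 1: $S^2\ge T$.} Here $S\ge2$. Let $W=T/S$, so that $W\le S$ and $W^2\le T$. By \eqref{eq:high}, the function $u-u_W$ contributes $O(Tb_W)$.

Choose $\psi(y)=\int e^{iy\cdot\eta}\psi_0(\eta)\,d\eta$, with $\psi_0$ smooth and supported in $\{|\eta|\le1\}$, such that $\psi(0)=0$ and $|\psi(y)|\ge1$ for $1\le|y|\le2$. Put $f_S=\int\psi_0(\eta)f(\cdot-\eta/S)\,d\eta$. Since $\sum_S|\psi(y/S)|^2\lesssim1$, Plancherel's theorem shows that $\sum_S\|f_S\|_2^2\lesssim1$. We have
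$$
\psi(y/S)\,u_W(y,\cdot)=\int e^{iy\cdot\xi}\bigl[\cM(\xi)f_S(\xi)+r(\xi)\bigr]d\xi,
$$
where
$$
r(\xi)=\int S^n\psi_0\bigl(S(\xi-\xi')\bigr)\bigl[\cM(\xi')-\cM(\xi)\bigr]f(\xi')\,d\xi'.
$$
For $|\xi-\xi'|\le1/S$, \eqref{eq:M} gives
$$
\|\cM(\xi')-\cM(\xi)\|\lesssim\sqrt T\,W\bigl(|\xi'|+S^{-1}\bigr)\one_{|\xi'|\le2/W}\lesssim\sqrt T\bigl(W|\xi'|\,\one_{|\xi'|\le2/W}+\one_{|\xi'|\le1/S}\bigr).
$$
We apply Young's inequality, with the kernel $S^n|\psi_0(S\,\cdot)|$ placed in $L^1$ for the first summand and in $L^2$ for the second. Together with \eqref{eq:L1}, this gives $\|r\|_2^2\lesssim T(b_W+b_S)$. Hence, by Plancherel's theorem in $y$,
$$
\int_{D_{S,T}}|u|^2dx\lesssim T\bigl(b_{T/S}+b_S+\|f_S\|_2^2\bigr),
$$
and we may take $a_W=b_W+\|f_W\|_2^2$ for all $W\in\D$.

\smallskip\noindent{\bf Case 2: $S^2<T$ and $n\neq2$.} For $n\ge3$, let $c_{S,T}=S^{-2}\int_{D_{S,T}}|u|^2$. Then $\sum_Tc_{S,T}\lesssim b_S$ by \eqref{eq:LS}. For $n=1$, the claim follows from \eqref{eq:n1} with $a_W=b_W$.

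\smallskip\noindent{\bf Case 3: $S^2<T$ and $n=2$.} Let $g=u(0,\cdot)$ and $g_S=\cE(\one_{|\xi|\le1/(2S)}F)(0,\cdot)$. By \eqref{eq:Pl} we have $\|g\|_2\lesssim1$. We use \eqref{eq:LS} for the part of $F$ with $|\xi|>1/(2S)$. For the other part we use \eqref{eq:Pl}, with $e^{iy\cdot\xi}-1=O(S|\xi|)$ in place of $e^{iy\cdot\xi}$. This gives
$$
\int_{|y|\le2S}\int_{\R^k}|u(y,z)-g_S(z)|^2\,dz\,dy\lesssim S^2b_S .
$$
Hence the numbers $c'_{S,T}=S^{-2}\int_{D_{S,T}}|u-g_S|^2$ satisfy $\sum_{S,T}c'_{S,T}\lesssim1$.

Next, $g_S=g-\Pi g$, where $\Pi$ is the Fourier multiplier of the centered ball of radius $(1-(2S)^{-2})^{1/2}\in[\frac12,1]$. By a theorem of Hirschman \cite{Hi}, the ball multiplier is bounded on $L^2(\R^k,|z|^sdz)$ for $|s|<1$. By scaling, its norm does not depend on the radius. Therefore $\Pi$ is uniformly bounded on $L^2((1+|z|^{1/2})dz)$ and, by duality, on $L^2((1+|z|^{1/2})^{-1}dz)$. It follows that, for all $S$,
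$$
\|g_S\|_{L^2(Z_T)}\lesssim e_T:=\sum_{T'\in\D}\min\{T/T',T'/T\}^{\frac14}\|g\|_{L^2(Z_{T'})},\qquad\text{where}\quad\sum_Te_T^2\lesssim1 .
$$
Thus $\int_{D_{S,T}}|u|^2\lesssim S^2(e_T^2+c'_{S,T})$. Since $S^2\approx T(S/W_T)^2$, we may take $a_W=\sum_{T:\,W_T=W}\bigl(e_T^2+\sum_Sc'_{S,T}\bigr)$.
\end{proof}

\section{Fourier extension estimates for $q\le2$}\label{sec:small}

Let $0<q\le2$, let $Q$ be monotone, and put $\nu=\frac2{2-q}\in(1,\infty]$. We show that the conditions of Theorem~\ref{thm:main} are sufficient for the trivial group and necessary for $G_k$. This proves the theorem for $q\le2$ and every closed $G\subset G_k$.

\begin{proposition}
If the conditions in Theorem~\ref{thm:main}(ii), respectively (iii), hold in both forms, then $\|Q\,\cE F\|_q\lesssim\|F\|_2$ for all $F\in L^2(\SPN)$.
\end{proposition}

\begin{proof}
Let $\|F\|_2\le1$ and $u=\cE F$. The block $D_{1,1}$ is bounded, and we may interchange $y$ and $z$. So it suffices to sum over the blocks with $S\le T$ and $T\ge2$. Put $w_{1,T}=A(1,T)$ and $w_{S,T}=Q_0(S,T)^q$ for $S\ge2$. By monotonicity,
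\begin{equation}\label{eq:wsum}
\sum_{S\le W}S^nw_{S,T}\lesssim W^nA(W,T),\qquad\text{and in particular}\quad w_{S,T}\lesssim A(S,T).
\end{equation}
We have
\begin{equation}\label{eq:Hoelder}
\int_{D_{S,T}}w|u|^q\,dx\lesssim w_{S,T}\,(S^nT^k)^{1-\frac q2}\Bigl(\sum_{|\beta|\le n}\int_{D_{S,T}}|\partial_y^\beta u|^2dx\Bigr)^{\frac q2}.
\end{equation}
For $S\ge2$ this is H\"older's inequality. For $S=1$ we first use $\int_{Y_1}w(y,T)\,dy\lesssim A(1,T)$ and the Sobolev embedding $H^n(Y_1)\subset L^\infty(Y_1)$, and then H\"older's inequality in $z$.

Since $\partial_y^\beta u=\cE((i\xi)^\beta F)$, the sum over $\beta$ in \eqref{eq:Hoelder} obeys the bounds of Proposition~\ref{prop:block}. A block with $S^2\ge T$ therefore contributes at most a constant times
$$
M(S,T)\bigl(a_S^{q/2}+a_{T/S}^{q/2}\bigr).
$$
For both $W=S$ and $W=T/S$ we have $W\le T$ and $\varrho(W,T)=S$. If $n\le2$, then by \eqref{eq:wsum} the blocks with a given $T$ and $S^2<T$ together contribute $O(M(W_T,T)a_{W_T}^{q/2})$. Here $W_T\le T$ and $\varrho(W_T,T)=W_T$. The sum of all these contributions is bounded by a constant times
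$$
\sum_Wa_W^{q/2}I(W)\lesssim\|I\|_{\ell^\nu}<\infty .
$$
If $n\ge3$, the blocks with $S^2<T$ contribute at most a constant times $\sum_{S^2<T}c_{S,T}^{q/2}J(S,T)$. For $q<2$, this is bounded by H\"older's inequality and (iii). For $q=2$, it is bounded because $J(S,T)=S^2A(S,T)\le M(S,S^2)\le I(S)$.
\end{proof}

\begin{proposition}
If $(G_k,q,Q)$ is admissible, then the conditions in Theorem~\ref{thm:main}(ii), respectively (iii), hold in both forms.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove the conditions as stated.

\smallskip\noindent{\bf Step 1: A square function estimate.} If $F$ is $G_k$-invariant, we write $u(y,t)$ for the value of $\cE F$ at $|z|=t$, and we put $u^\sharp(y,t)=(|u(y,t)|^2+|u(y,t-1)|^2)^{1/2}$. Let $(F_j)$ be a countable family of such functions. We apply the extension estimate to finite sums $\sum\pm F_j$ and average over the signs. By Khintchine's inequality, and since $w(y,t)\le w(y,t-1)$, we obtain
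\begin{equation}\label{eq:Kh}
\int_2^\infty\!\!\int_{\R^n}w(y,t)\Bigl(\sum_ju_j^\sharp(y,t)^2\Bigr)^{\frac q2}dy\,t^{k-1}dt\lesssim\Bigl(\sum_j\|F_j\|_2^2\Bigr)^{\frac q2}.
\end{equation}
Let $E_{S,T}=\{(y,t):|y|\le S/32,\ T/2<t\le T\}$. By monotonicity,
\begin{equation}\label{eq:E}
\iint_{E_{S,T}}w(y,t)\,dy\,t^{k-1}dt\gtrsim S^nT^kA(S,T).
\end{equation}

\smallskip\noindent{\bf Step 2: Test functions.} By the asymptotics of Hankel functions,
$$
\int_{\Sp^{k-1}}e^{it\theta_1}d\theta=t^{\frac{1-k}2}\bigl(e^{it}h(t)+e^{-it}\overline{h(t)}\bigr)\qquad\text{for }t\ge1,
$$
where $h(t)=h_\infty+O(1/t)$ with $h_\infty\ne0$, and $|h^{(j)}(t)|\le C_jt^{-j}$. For $L\ge1$ and $\tau\in\R$ let
$$
F_{L,\tau}(\omega)=L^{\frac n2}\chi(L\xi)\,\phi(\xi)^{\frac{3-k}2}e^{-i\tau\phi(\xi)}.
$$
These functions are $G_k$-invariant and bounded in $L^2(\SPN)$. For $t\ge2$ their extensions satisfy
\begin{equation}\label{eq:uV}
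t^{\frac{k-1}2}u_{L,\tau}(y,t)=V(y,t,t-\tau)+\overline{V(y,t,t+\tau)},
\end{equation}
where, with $\phi_L(\eta)=L^2(\phi(\eta/L)-1)$,
$$
V(y,t,s)=L^{-\frac n2}e^{is}\int_{\R^n}e^{iL^{-1}y\cdot\eta+isL^{-2}\phi_L(\eta)}\chi(\eta)\,h\bigl(t\phi(\eta/L)\bigr)\,d\eta .
$$
On the support of $\chi$, the functions $\phi_L$ and $h(t\phi(\cdot/L))$ have uniformly bounded derivatives, and $\nabla^2\phi_L\le-\mathrm{Id}$. By direct inspection and by stationary phase, respectively,
\begin{align}
V(y,t,s)&=L^{-\frac n2}e^{is}\Bigl[h_\infty\!\int\chi+O\Bigl(\frac{|y|}L+\frac{|s|}{L^2}+\frac1t\Bigr)\Bigr],\label{eq:near}\\
|V(y,t,s)|&\lesssim L^{-\frac n2}(L^2/|s|)^{\frac n2}.\label{eq:decay}
\end{align}
Suppose that $s=t\ge L^2$ and $|y|\le t/(8L)$, and write $|x|=(|y|^2+t^2)^{1/2}$. The critical point is then $\eta=Ly/|x|$, where $\chi=1$. Stationary phase gives
\begin{equation}\label{eq:far}
V(y,t,t)=(L/t)^{\frac n2}e^{i|x|}\bigl[c(y,t)\,h_\infty e^{-i\pi n/4}+O(L^2/t)\bigr]
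\end{equation}
with a positive factor $c(y,t)\approx1$.

For $\tau=0$, the right hand side of \eqref{eq:uV} equals $2\operatorname{Re}V(y,t,t)$. When $t$ is replaced by $t-1$, the phases $t$ in \eqref{eq:near} and $|x|$ in \eqref{eq:far} change by an amount in $[\frac12,1]$. So the real parts of the main terms cannot be small at both points. Hence there is $C_0\ge4$ such that
\begin{equation}\label{eq:lower}
t^{\frac{k-1}2}u_{L,0}^\sharp(y,t)\gtrsim
\begin{cases}
L^{-n/2}&\text{if }|y|\le L/C_0\text{ and }C_0\le t\le L^2/C_0,\\
(L/t)^{n/2}&\text{if }|y|\le t/(16L)\text{ and }t\ge C_0L^2.
\end{cases}
\end{equation}

\smallskip\noindent{\bf Step 3: The condition on $I$.} Let $W,T\in\D$ with $T\ge2C_0$, and abbreviate $\varrho=\varrho(W,T)$. If $T\ge2C_0W^2$, we use the second line of \eqref{eq:lower} with $L=W$. Otherwise we use the first line with $L=2C_0^2W$. In both cases,
$$
U_W:=u^\sharp_{W,0}+u^\sharp_{2C_0^2W,0}\gtrsim(\varrho^nT^{k-1})^{-\frac12}\qquad\text{on }E_{\varrho,T}.
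$$
Let $c_W\ge0$ with $\sum c_W^2=1$, and consider the envelope
$$
c_W^*=\sup_{W'\in\D}c_{W'}\min\{W/W',W'/W\}^{\frac14}.
$$
Then $c_W^*\ge c_W$, $\sum(c_W^*)^2\lesssim1$, and $2^{-1/4}\le c^*_{2W}/c^*_W\le2^{1/4}$. For fixed $T$, the numbers $c_W^*\varrho^{-n/2}$ therefore increase geometrically for $W\le\sqrt T$ and decrease geometrically for $W\ge\sqrt T$. So the sum of their $q$-th powers over any set of indices is comparable to its largest term. For $T/2<t\le T$ this gives the pointwise bound
$$
\sum_W(c^*_W)^q(\varrho^nT^{k-1})^{-\frac q2}\,\one_{E_{\varrho,T}}\lesssim\Bigl(\sum_W(c_W^*U_W)^2\Bigr)^{\frac q2}.
$$
From \eqref{eq:Kh} and \eqref{eq:E} we conclude that $\sum_Wc_W^q\sum_{T\ge2C_0}M(\varrho(W,T),T)\lesssim1$. There are only finitely many pairs with $W\le T<2C_0$. Since $(c_W)$ was arbitrary, the converse of H\"older's inequality gives $I\in\ell^\nu$.

\smallskip\noindent{\bf Step 4: The condition on $J$.} Let $n\ge3$ and $q<2$. We choose a large constant $C_1$, and then a much larger constant $C_2$. Let $T\ge C_2S^2$. The set $S^2\Z\cap[T/2,T]$ has at most $T/S^2$ elements $\tau$. For each $(y,t)\in E_{S,T}$, one of them satisfies $|t-\tau|\le S^2$ and $t+\tau\ge T$. For this $\tau$, \eqref{eq:uV}, \eqref{eq:near} and \eqref{eq:decay} give
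$$
|u_{C_1S,\tau}(y,t)|\gtrsim(S^nT^{k-1})^{-\frac12}.
$$
Let $c_{S,T}\ge0$ with $\sum c_{S,T}^2=1$, and let $c^*_{S,T}$ be the envelope with respect to $S$. We apply \eqref{eq:Kh} to the functions $c^*_{S,T}(S^2/T)^{1/2}F_{C_1S,\tau}$, indexed by $S,T,\tau$ as above. The sum of their squared norms is $O(1)$, and their square function is at least a constant times $c^*_{S,T}S^{1-n/2}T^{-k/2}$ on $E_{S,T}$. As $n\ge3$, the last quantity decreases geometrically in $S$. The argument of Step 3 now gives
$$
\sum_{T\ge C_2S^2}c_{S,T}^q\,J(S,T)\lesssim1,\qquad\text{and hence}\qquad\sum_{T\ge C_2S^2}J(S,T)^\nu<\infty .
$$
For $S^2\le T<C_2S^2$ we have $J(S,T)\lesssim M(S,S^2)\le I(S)$, so these terms are covered by Step 3.
\end{proof}

\section{Fourier extension estimates for $G$-invariant functions and $q>2$}\label{sec:large}

We shall prove the following result, whose case $m=2$ is Theorem~\ref{thm:main}(i).

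\begin{theorem}\label{thm:blocks}
Let $\R^N=\R^{k_1}\times\dots\times\R^{k_m}$ with $m\ge2$, let $G\subset O(k_1)\times\dots\times O(k_m)$ be a closed subgroup, and let $2<q<\infty$. Let $Q(x)=Q_0(|x^{(1)}|,\dots,|x^{(m)}|)$, where $Q_0:[0,\infty)^m\to[0,\infty)$ is nonincreasing in each variable. For $i\in\{1,\dots,m\}$, put $z=x^{(i)}$, collect the other variables in $y$, and define $A$, $d$, $\kappa$ by \eqref{eq:A} and \eqref{eq:kappa}. Then $(G,q,Q)$ is admissible if and only if \eqref{eq:cond} holds for every $i$.
\end{theorem}

We fix $i$ and write $k=k_i$, $n=N-k$ and $\Gamma=\{x:|x|\le\sqrt m\,|z|\}$. The $m$ cones obtained in this way cover $\R^N$. The orbit of $(y,z)$ projects onto that of $(0,z)$, so all orbits in $\Gamma\setminus\{0\}$ have dimension at least $d$. Note also that $d\le k-1\le N-2$. We let $\mu$ be the $G$-invariant measure $\one_{\Gamma\cap\{|x|\ge1\}}\,w\,dx$, and $dg$ the normalized Haar measure of $G$.

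\begin{lemma}\label{lem:local}
Suppose that \eqref{eq:cond} holds. Then $\int_B|\cE F|^2d\mu\lesssim\rho^\kappa\|F\|_2^2$ for every ball $B$ of radius $\rho\ge1$ and every $F\in L^2(\SPN)$.
\end{lemma}

\begin{proof}
Let $\|F\|_2=1$ and $u=\cE F$. It suffices to show that
\begin{equation}\label{eq:frozen}
\int_{B'}w(y,T)|u|^2\,dx\lesssim T^\kappa\qquad\text{for $T\ge1$ and all balls $B'$ of radius $2\sqrt m\,T$.}
\end{equation}
Indeed, $\Gamma\cap\{|z|<1\}$ is bounded. We can apply \eqref{eq:frozen} to $\Gamma\cap\{T\le|z|<2T\}$ for dyadic $T<\rho$, and with $T=\rho$ to $B\cap\{|z|\ge\rho\}$. Since $\kappa>0$, the sum is $O(\rho^\kappa)$.

The function $v=w(\cdot,T)$ is even in each coordinate $y_j$ and nonincreasing in $|y_j|$. Hence, for $s>0$,
\begin{equation}\label{eq:slice}
s\,v(s,\dots,s)\le\int_{|y_1|\le2s}v(y_1,s,\dots,s)\,dy_1\lesssim sA(s,T).
\end{equation}
After relabelling the coordinates, it is enough to integrate over the region $|y_1|\le\dots\le|y_n|$. We divide it into three parts, and on each we use \eqref{eq:slice} and Lemma~\ref{lem:trace}.

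The part where $|y_1|\ge\sqrt T$ contributes $O(TA(\sqrt T,T))$, by the case $j=0$ of the lemma.

Where $|y_1|<\sqrt T$ and all other coordinates have modulus at least $\sqrt T$, we have $v(y)\le v(y_1,\sqrt T,\dots,\sqrt T)$. The case $j=1$, applied for fixed $y_1$, gives the same bound. Both contributions are $O(T^\kappa)$ by \eqref{eq:cond}.

If $n\ge2$, there remain the sets where $s\le|y_2|<2s$, with $s=2^{-l}\sqrt T$ and $l\ge1$. There $v(y)\le v(y_1,s,\dots,s)$. The case $j=2$, applied for fixed $(y_1,y_2)$, gives $O(s^2A(s,T))$. For $s\le1$ this is $O(s^2)$. For $s\ge1$ we have $s^2A(s,T)\le s^2A(s,s^2)\lesssim s^{2\kappa}$. Summing over $l$, we obtain \eqref{eq:frozen}.
\end{proof}

For a real function $\eta\in C^\infty(\R)$ and $|x|,|\tilde x|\ge1$, we define
\begin{align*}
\cE_\eta F(x)&=\int_{\SPN}e^{ix\cdot\omega}\eta(\hat x\cdot\omega)F(\omega)\,d\sigma,\\
K(x,\tilde x)&=\int_{\SPN}e^{i(x-\tilde x)\cdot\omega}\eta(\hat x\cdot\omega)\,\eta(\hat{\tilde x}\cdot\omega)\,d\sigma .
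\end{align*}
Thus $K$ is the kernel of $\cE_\eta\cE_\eta^*$. Let $1=\sum_\rho\psi_\rho$ be a smooth radial partition of unity on $\R^N$. Here $\psi_1$ is supported in $\{|v|\le2\}$, and the $\psi_\rho$ with $\rho\ge2$ are dilates of one function, supported in $\{\rho/2\le|v|\le2\rho\}$. We put
$$
K_\rho(x,\tilde x)=K(x,\tilde x)\psi_\rho(x-\tilde x),\qquad K_\rho^G(x,\tilde x)=\int_GK_\rho(x,g\tilde x)\,dg .
$$

\begin{lemma}\label{lem:disp}
Let $d\ge1$. There is $\eps>0$ with the following property. If $\eta$ is supported in an interval of length $\eps^2/4$, then
$$
|K_\rho^G(x,\tilde x)|\lesssim\rho^{-\frac{N-1}2}\Bigl(\frac\rho{|x||\tilde x|}\Bigr)^{\frac d2}\qquad\text{for }x,\tilde x\in\Gamma\text{ with }|x|,|\tilde x|\ge1 .
$$
\end{lemma}

\begin{proof}
Let $r=|x|$ and $\tilde r=|\tilde x|$. By symmetry we may assume $r\ge\tilde r$. We may also assume $\rho\le4r$, since otherwise the kernel vanishes. Then $\Lambda:=r\tilde r/\rho\ge\frac14$.

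For $\theta$ in the compact set $\Gamma\cap\SPN$, the map $X\mapsto X\theta$ on the Lie algebra of $G$ has rank at least $d$. Its $d$-th singular value is therefore bounded below. So there are $X_1,\dots,X_d$ in the Lie algebra, with uniformly bounded norms, such that the vectors $X_j\hat{\tilde x}$ are orthonormal. Let $\gamma(\tau)=\exp(\sum_j\tau_jX_j)\hat{\tilde x}$ for $\tau\in\R^d$, and let $\varphi\in C_c^\infty(\{|\tau|<\eps\})$ have integral one. By the invariance of $dg$ and of $K_\rho$,
$$
K_\rho^G(x,\tilde x)=\int_G\mathcal J(g^{-1}x)\,dg,\qquad\mathcal J(x):=\int\varphi(\tau)K_\rho\bigl(x,\tilde r\gamma(\tau)\bigr)\,d\tau .
$$
It suffices to prove that $|\mathcal J(x)|\lesssim\rho^{-\frac{N-1}2}\Lambda^{-\frac d2}$ for all $x$ with $|x|=r$.

For small $\eps$, the map $\gamma$ is uniformly bi-Lipschitz on $\{|\tau|\le\eps\}$. If $\rho=1$, the integrand is bounded, is supported in a set of measure $O(\tilde r^{-d})$, and vanishes unless $r\le3\tilde r$. This gives the claim for $\rho=1$. Let now $\rho\ge2$, and put $v=x-\tilde r\gamma(\tau)$.

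\smallskip\noindent{\bf Case 1: $|\hat x-\gamma(\tau)|\ge\eps$ for all $|\tau|\le\eps$.} The identity
$$
(\hat x-\gamma)\cdot v=\tfrac12(r+\tilde r)|\hat x-\gamma|^2
$$
shows that $|v|\ge\eps r/2$ and $(\hat x-\gamma)\cdot\hat v\ge\eps^2/2$. On the support of $\eta(\hat x\cdot\omega)\eta(\gamma\cdot\omega)$, however, we have $|(\hat x-\gamma)\cdot\omega|\le\eps^2/4$. So this support has distance at least $\eps^2/8$ from the critical points $\pm\hat v$ of the phase $v\cdot\omega$. Hence $\mathcal J(x)=O(r^{-l})$ for every $l$, which suffices.

\smallskip\noindent{\bf Case 2: $|\hat x-\gamma(\tau)|<\eps$ for some $|\tau|\le\eps$.} Let $P(\tau)=|\hat x-\gamma(\tau)|^2$. On $\{|\tau|\le\eps\}$ we have $\nabla^2P=2\,\mathrm{Id}+O(\eps)$, with a constant independent of $\eps$. We fix $\eps$ so that $\nabla^2P\ge\mathrm{Id}$. By stationary phase on the sphere (see \cite[Section 1.2]{So}),
$$
K(x,\tilde r\gamma)=\sum_\pm e^{\pm i|v|}b_\pm(v,\hat x,\gamma)\qquad\text{for }|v|\ge1,
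$$
where the $b_\pm$ are symbols of order $-\frac{N-1}2$ in $v$ which depend smoothly on the two unit vectors. Therefore $\mathcal J(x)$ is a sum of two integrals $\int e^{\pm i\Psi}b\,d\tau$ with $\Psi=|v|$. We have $\Psi\approx\rho$ on the support of $b$, and
$$
|\partial^\beta b|\lesssim\rho^{-\frac{N-1}2}(1+\tilde r/\rho)^{|\beta|}\lesssim\rho^{-\frac{N-1}2}\Lambda^{\frac{|\beta|}2}.
$$
On this support, $|\nabla\Psi|\lesssim\tilde r\le\sqrt{\rho\Lambda}$. Differentiating the identity $\Psi^2=(r-\tilde r)^2+r\tilde rP$ and using induction on $|\beta|$, we find
$$
|\nabla\Psi|\approx\Lambda|\nabla P|\qquad\text{and}\qquad|\partial^\beta\Psi|\lesssim\Lambda^{\frac{|\beta|}2}\quad\text{for }|\beta|\ge2 .
$$
So in the variable $\Lambda^{1/2}\tau$, all derivatives of $\rho^{\frac{N-1}2}b$ are bounded, and so are the derivatives of $\Psi$ of order at least two. In that variable we integrate by parts $d+1$ times with the operator $(1+|\nabla\Psi|^2)^{-1}(1\mp i\nabla\Psi\cdot\nabla)$. Returning to $\tau$, we obtain
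$$
|\mathcal J(x)|\lesssim\rho^{-\frac{N-1}2}\int_{|\tau|\le\eps}\bigl(1+\Lambda^{\frac12}|\nabla P(\tau)|\bigr)^{-d-1}d\tau\lesssim\rho^{-\frac{N-1}2}\Lambda^{-\frac d2}.
$$
In the last step we used that $\nabla P$ is injective with Jacobian at least one.
\end{proof}

\begin{proposition}\label{prop:suff}
If \eqref{eq:cond} holds, then $\|\cE F\|_{L^q(\mu)}\lesssim\|F\|_2$ for all $G$-invariant $F\in L^2(\SPN)$.
\end{proposition}

\begin{proof}
All norms on $\R^N$ are taken with respect to $\mu$. Let $\cK_\rho$ and $\cK_\rho^G$ be the integral operators with kernels $K_\rho$ and $K_\rho^G$, also with respect to $\mu$.

By Fourier inversion, $\psi_\rho(x-\tilde x)$ is a superposition of products $e^{i\lambda\cdot x}e^{-i\lambda\cdot\tilde x}$ with total mass $O(1)$. For bounded sets $B,\tilde B$ and $p,\tilde p\ge2$, it follows that
\begin{equation}\label{eq:TT}
\|\one_B\cK_\rho\one_{\tilde B}\|_{\tilde p'\to p}\lesssim\|\one_B\cE_\eta\|_{L^2(\SPN)\to L^p}\,\|\one_{\tilde B}\cE_\eta\|_{L^2(\SPN)\to L^{\tilde p}} .
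\end{equation}
Since $\tilde p'\le p$ and $K_\rho=0$ for $|x-\tilde x|>2\rho$, the norm $\|\cK_\rho\|_{\tilde p'\to p}$ is controlled by the supremum of \eqref{eq:TT} over balls $B,\tilde B$ of radius $\rho$.

Next, $\eta(\theta\cdot\omega)$ extends from $\SPN\times\SPN$ to a function in $C_c^\infty(\R^{2N})$. By Fourier inversion again, Lemma~\ref{lem:local} also holds for $\cE_\eta$. Therefore
\begin{equation}\label{eq:22}
\|\cK_\rho\|_{2\to2}\lesssim\rho^\kappa .
\end{equation}

\smallskip\noindent{\bf Case 1: $d\ge1$.} By a finite partition of unity on $[-1,1]$, it suffices to estimate $\cE_\eta F$ with $\eta$ as in Lemma~\ref{lem:disp}. This function is $G$-invariant. By duality and the Cauchy--Schwarz inequality, it is thus enough to show that
$$
\Bigl|\sum_\rho\langle\cK_\rho f,f\rangle\Bigr|\lesssim\|f\|_{q'}^2
$$
for bounded $G$-invariant functions $f$ with compact support. For these we have $\cK_\rho f=\cK_\rho^Gf$.

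Let $\one_R$ be the characteristic function of $\{R\le|x|<2R\}$. The operator $\cK^G_\rho$ is the composition of $\cK_\rho$ with the average over $G$, which is a contraction on $L^2(\mu)$ and commutes with $\one_R$. So \eqref{eq:TT} and \eqref{eq:22} give
$$
\|\one_R\cK_\rho^G\one_{\tilde R}\|_{2\to2}\lesssim\min\bigl\{\rho^\kappa,(R\tilde R)^{\frac\kappa2}\bigr\}.
$$
We interpolate this with the $L^1\to L^\infty$ bound from Lemma~\ref{lem:disp}. Put $\vartheta=1-\frac2q$, so that $\frac{2\kappa}q=\frac{N-1+d}2\vartheta$. By symmetry we may assume $R\ge\tilde R$. If $R\ge8\tilde R$, only $\rho\approx R$ occurs, and
$$
\|\one_R\cK_\rho^G\one_{\tilde R}\|_{q'\to q}\lesssim\Bigl(R^{-\frac{N-1}2}\tilde R^{-\frac d2}(R\tilde R)^{\frac{N-1+d}4}\Bigr)^\vartheta=(\tilde R/R)^{\frac{N-1-d}4\vartheta}.
$$
If $R<8\tilde R$, only $\rho\lesssim R$ occurs, and
$$
\|\one_R\cK_\rho^G\one_{\tilde R}\|_{q'\to q}\lesssim\Bigl(\rho^{-\frac{N-1-d}2}R^{-d}\rho^{\frac{N-1+d}2}\Bigr)^\vartheta=(\rho/R)^{d\vartheta}.
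$$
Both final exponents are positive, because $1\le d\le N-2$. Summing over $\rho$ and applying Schur's test in $R,\tilde R$, we obtain
$$
\Bigl|\sum_\rho\langle\cK_\rho f,f\rangle\Bigr|\lesssim\sum_R\|\one_Rf\|_{q'}^2\le\|f\|_{q'}^2 .
$$

\smallskip\noindent{\bf Case 2: $d=0$.} We take $\eta\equiv1$ and argue as in \cite{BaS}. Let $\delta(p)=c\,(\frac1p-\frac1q)$ with $c=\frac{(N-1)q}4$. Then $2\delta(2)=\kappa$ and $2\delta(\infty)=-\frac{N-1}2$. We consider the estimate
\begin{equation}\label{eq:off}
\|\cK_\rho\|_{\tilde p'\to p}\lesssim\rho^{\delta(p)+\delta(\tilde p)}.
\end{equation}
It holds for $p=\tilde p\in[2,\infty]$, by interpolation between \eqref{eq:22} and the bound $|K_\rho|\lesssim\rho^{-\frac{N-1}2}$. For $2\le p<q$ and a ball $B$ of radius $\rho$, we sum these bounds over the scales up to $4\rho$ and get $\|\one_B\cE\|_{L^2(\SPN)\to L^p}\lesssim\rho^{\delta(p)}$. By \eqref{eq:TT}, the estimate \eqref{eq:off} then holds for all $p,\tilde p\in[2,q)$. Interpolation with $p=\tilde p=\infty$ extends it to all $(p,\tilde p)$ in a neighborhood of $(q,q)$.

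Take $(p,\tilde p)$ close to $(q,q)$ with $\frac1p+\frac1{\tilde p}=\frac2q$. Let $|f|\le\one_E$ and $|\tilde f|\le\one_{\tilde E}$, where $E$ and $\tilde E$ have finite positive measure. We use \eqref{eq:off} with $\frac1{\tilde p}$ replaced by $\frac1{\tilde p}\pm\eps$, for a small $\eps>0$. This gives
$$
\sum_\rho|\langle\cK_\rho\tilde f,f\rangle|\lesssim\mu(\tilde E)^{\frac1{\tilde p'}}\mu(E)^{\frac1{p'}}\sum_\rho\min_\pm\Bigl(\frac{\rho^c}{\mu(\tilde E)}\Bigr)^{\pm\eps}\lesssim\mu(\tilde E)^{\frac1{\tilde p'}}\mu(E)^{\frac1{p'}}.
$$
Thus $\cE\cE^*$ is of restricted weak type $(\tilde p',p)$ for all such pairs. Since $q'<q$, the off-diagonal Marcinkiewicz theorem shows that it is bounded from $L^{q'}(\mu)$ to $L^q(\mu)$. This implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks} (completed)]
Sufficiency follows by applying Proposition~\ref{prop:suff} for each $i$, since $w$ and $\cE F$ are bounded on the unit ball.

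Conversely, let $(G,q,Q)$ be admissible, and fix $i$. We choose coordinates $z=(z',z_k)$ such that the orbit $\mathcal O$ of $(0,e_k)$ has dimension $d$. If $k=1$, all factors involving $z'$ below are omitted. For large $R$ let
$$
\Omega=\{\omega\in\SPN:\operatorname{dist}(\omega,\mathcal O)\le R^{-\frac12}\},\qquad u=\cE\one_\Omega .
$$
Since $\mathcal O$ is a compact $d$-dimensional submanifold, we have $\sigma(\Omega)\lesssim R^{-\frac{N-1-d}2}$. Also, $|\xi|\le R^{-1/2}$ on $\Omega$.

Write $\check f(\lambda)=\int e^{i\lambda\cdot s}f(s)\,ds$. Choose nonnegative functions $h_1\in C_c^\infty(\{|z'|<1\})$ and $h_2\in C_c^\infty((1,2))$ with integral one and with $\check h_1\ge0$. For $0<\eps\le\frac14$ put
$$
v(y)=w(y,R)\one_{|y|\le\sqrt R},\qquad h(z)=h_1\Bigl(\frac{z'}{\sqrt R}\Bigr)h_2\Bigl(\frac{z_k}{\eps R}\Bigr).
$$
We may assume that $\int v>0$. Then
$$
\frac1{\int vh\,dx}\int u\,vh\,e^{-iz_k}dx=\int_\Omega\frac{\check v(\xi)}{\check v(0)}\,\check h_1(\sqrt R\zeta')\,\check h_2\bigl(\eps R(\zeta_k-1)\bigr)\,d\sigma .
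$$
As $v$ is even, the first factor of the integrand lies in $[\frac12,1]$. The region $\zeta_k\le\frac12$ contributes $O((\eps R)^{-N})$. On the rest of $\Omega$ we have $d\sigma\approx d\xi\,d\zeta'$, and the last factor equals $1+O(\eps(1+R|\zeta'|^2))$. The error term contributes $O(\eps R^{-\frac{N-1}2})$. The main term contributes at least a constant times $R^{-\frac{N-1}2}$, because $\check h_1\ge0$ and $\Omega$ contains the cap of radius $R^{-1/2}$ around $(0,e_k)$. We fix $\eps$ small. For large $R$, Jensen's inequality then gives
\begin{equation}\label{eq:Jensen}
\int vh|u|^q\,dx\gtrsim R^{-\frac{(N-1)q}2}\int vh\,dx\approx R^{\frac{N+1}2-\frac{(N-1)q}2}A(\sqrt R,R).
\end{equation}
Since $v$ and $u$ are $G$-invariant, the left hand side does not change if $h$ is replaced by its average $h_G(z)=\int_Gh(g^{-1}z)\,dg$. On the support of $h$ we have $|z|\le R$ and $|\hat z-e_k|\lesssim R^{-1/2}$. The invariant probability measure on $\mathcal O$ gives mass $O(s^d)$ to every ball of radius $s$. Hence $h_G\lesssim R^{-d/2}\one_{|z|\le R}$, and $vh_G\lesssim R^{-d/2}w$ by monotonicity. Therefore
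$$
\int vh|u|^q\,dx\lesssim R^{-\frac d2}\|Qu\|_q^q\lesssim R^{-\frac d2-\frac{(N-1-d)q}4}.
$$
Together with \eqref{eq:Jensen}, this gives $A(\sqrt R,R)\lesssim R^{\kappa-1}$ for large $R$. Since $A$ is bounded, \eqref{eq:cond} follows.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{The optimal exponents for the sets $L_\alpha$}\label{sec:cusp}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Let $G\subset G_k$ be closed. The weight $Q_\alpha$ is monotone, and $A(s,t)\approx s^{-n}t^{-\alpha n}$ for $s,t\ge1$. With $e=k-\alpha n-\frac{(k-1)q}2$, we obtain
$$
I(W)\approx\sum_{T\ge W}T^e\varrho(W,T)^{-\frac{nq}2},\qquad J(S,T)\approx S^{q(1-\frac n2)}\,T^{k-\alpha n-\frac{kq}2}.
$$
The term $T=W^2$ shows that $I(W)\gtrsim W^{2e-nq/2}$. Conversely, if $e\le e'$ and $0<e'\le\frac{nq}4$, then summing two geometric series gives $I(W)\lesssim W^{2e'-nq/2}$. So the condition on $I$ means $e<\frac{nq}4$ if $q<2$, and $e\le\frac{nq}4$ if $q=2$. Equivalently,
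\begin{equation}\label{eq:c1}
q>\frac{4(k-\alpha n)}{2k+n-2},\qquad\text{with equality allowed if }q=2 .
\end{equation}
For $n\ge3$ and $q<2$, the condition on $J$ means
\begin{equation}\label{eq:c2}
q>\frac{2(k-\alpha n)}k .
\end{equation}
For $q>2$, condition \eqref{eq:cond} means $\kappa\ge1-\frac n2-\alpha n$.

If $n\ge2$, the last inequality always holds for $q>2$. Moreover, \eqref{eq:c2} implies \eqref{eq:c1}, and the two thresholds coincide for $n=2$. If $n=1$, the threshold in \eqref{eq:c1} is $\frac{2(k-\alpha)}{k-1/2}=2+\frac{2-4\alpha}{2N-3}$. Altogether, the condition of Theorem~\ref{thm:main}, in the form stated there, is equivalent to
\begin{equation}\label{eq:table}
\begin{cases}
q>\dfrac{2(k-\alpha n)}{k-\epsilon_n}&\text{if $n\ge2$, or if $n=1$ and $\alpha>\frac12$,}\\[3mm]
q\ge2+\dfrac{2-4\alpha}{N-1+d}&\text{if $n=1$ and $\alpha\le\frac12$.}
\end{cases}
\end{equation}
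The threshold in the first line is less than $2$. For $G=G_k$ and $n=1$ we have $d=N-2$, so the threshold in the second line equals $\frac{2(k-\alpha n)}{k-\epsilon_n}\ge2$.

Since $L_\alpha=\{|z|\le a^{1/\alpha}|y|^{-1/\alpha}\}$, the interchanged condition is \eqref{eq:table} with $(n,k,\alpha)$ replaced by $(k,n,1/\alpha)$, and with $d$ the minimal orbit dimension of the points $(y,0)$, $y\neq0$. The two conditions determine the range for every $G$. For $G=G_k$ they say that $q>q_*$ or $q=q_*\ge2$. They depend on $G$ only if $n=1$ and $\alpha<\frac12$, or if $k=1$ and $\alpha>2$, that is, only if $q_*>2$.
\end{proof}

\begin{remark}
The sets $L_{\alpha,\beta}=\{|y|\le a\max\{|z|^{-\alpha},|z|^{-\beta}\}\}$, $\alpha\ge\beta>0$, which are also considered in \cite{WY}, are covered by the same computation. Theorem~\ref{thm:cusp} holds for their characteristic functions once $\alpha$ is replaced by $\beta$ in the first fraction of \eqref{eq:qstar}.
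\end{remark}

\end{document}
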